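\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Po}{Po}
\newcommand{\pro}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lt}{\mathcal{L}}
\newcommand{\Xnk}{X_{n,k}}
\newcommand{\ii}{\mathrm{i}}

\title{Variance of the Suffix Tree Profile by Independent Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gaither and Ward gave asymptotic formulas for the variance of the internal
profile of a suffix tree over a biased binary string. We give a short,
self-contained proof, using independent blocks, the Efron--Stein inequality
and Stirling's formula. We also show that the formulas fail at one point of
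the main regime and at very deep levels. We prove them everywhere else, with
the original error terms.
\end{abstract}

\section{Introduction}

How much does the number of internal nodes on one level of a random suffix
tree fluctuate? For tries, whose strings are independent, the answer is due
to Park et al.~\cite{Park}. The strings in a suffix tree overlap, and Gaither
and Ward~\cite{GW} found that the overlaps change the leading term of the
variance. Our purpose is to give a simple and complete proof of their formulas.

The argument in~\cite{GW}, which is the only one we know, follows the analytic
approach of Jacquet and Szpankowski~\cite{JS}. It builds generating functions
for pairs of words from correlation polynomials, locates their dominant poles,
and simplifies the residues by Mellin transforms. It ends with a saddle point
analysis and an optimization in three variables. Several of these steps are
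stated there without proof. We use no generating functions, correlation
polynomials or contour integrals, and the optimization is replaced by one
application of the Cauchy--Schwarz inequality.

The theorems of~\cite{GW} cannot be proved exactly as printed. Besides some
misprints, they include values of the parameter at which they are false. We
list the changes in Section~\ref{sec:changes}, and we prove that the excluded
values have to be excluded.

Let $S_1,S_2,\ldots$ be independent letters from $\A=\{a,b\}$, where $a$ has
probability $p$, $b$ has probability $q=1-p$, and $p>q>0$. For a word $w$ we
write $\pro(w)$ for the product of the probabilities of its letters, and we put
$\lambda_w:=n\pro(w)$. The \emph{window} at position $i$ is
$W_i:=S_i\ldots S_{i+k-1}$. For $u\in\A^k$, let $I_u$ indicate that $u$ occurs
at least twice among $W_1,\ldots,W_n$. The tree built from the first $n$
suffixes then has
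\[
\Xnk=\sum_{u\in\A^k}I_u
\]
internal nodes at level $k$.

As in~\cite{Park,GW}, we assume that $\alpha:=k/\log n$ converges as
$n\to\infty$. In formulas, $\alpha$ is the exact ratio; in hypotheses, it is
the limit. Implied constants may depend on $p$ and on this limit, and $n$ is
always large.

\section{Main Results}

Put $\kappa:=p^2+q^2$. Four values $\alpha_1<\alpha_*<\alpha_2<\alpha_3$ play
a role:
\[
\alpha_1=\frac{-1}{\log q},\qquad
\alpha_*=\frac{-1}{p\log p+q\log q},\qquad
\alpha_2=\frac{-\kappa}{p^2\log p+q^2\log q},\qquad
\alpha_3=\frac{1}{\log(p/\kappa)}.
\]
The values $\alpha_1$ and $\alpha_2$ separate the three regimes of~\cite{GW},
and the other two mark the exceptions. In the first regime the level is almost
always full.

\begin{theorem}\label{thm:small}
If $\alpha<\alpha_1$, then $\Var(\Xnk)=O(e^{-n^B})$ for some $B>0$.
\end{theorem}

\subsection{Functions in the Main Results; Method}\label{sec:functions}

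Let $Z(s):=p^{-s}+q^{-s}$ and $K:=2\pi/\log(p/q)$. For $0\le i,j\le\ell$, let
\[
Q:=p^iq^{\ell-i}+p^jq^{\ell-j},\qquad T:=p^iq^{\ell-i}\,p^jq^{\ell-j}.
\]
We suppress the dependence of $Q$, $T$, $H$ and $f_2$ on $(\ell,i,j)$. The
functions of~\cite{GW} are
\begin{align*}
h(s)&:=-s+\alpha\log Z(s),\qquad
H(s):=-s+\alpha\Big(1-\frac{\ell}{k}\Big)\log Z(s)-s\frac{\alpha}{k}\log Q,\\
f_1(s)&:=1-2^{-s}-s2^{-s-2},\\
f_2(s)&:=\sum_{m\ge2}\Big(\frac TQ\Big)^{m-1}
\frac{\Gamma(s+m)}{\Gamma(s+2)\,m!}
\Big(\frac TQ(m-1)^2+m(2-m)+\frac{T}{Q^2}\,m(s+m)\Big).
\end{align*}
Thus $n^{h(s)}=\sum_{u\in\A^k}\lambda_u^{-s}$ and
$n^{H(s)}=(nQ)^{-s}Z(s)^{k-\ell}$.

For real $s$, put $p_s:=p^{-s}/Z(s)$ and $q_s:=q^{-s}/Z(s)$. Then
\[
(\log Z)'(s)=-p_s\log p-q_s\log q,\qquad
(\log Z)''(s)=p_sq_s\log^2(p/q)>0 .
\]
The real saddle points $\rho$ of $h$ and $\rho'=\rho'_{\ell,i,j}$ of $H$ are
therefore minima. They are determined by
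\begin{equation}\label{eq:saddles}
(\log Z)'(\rho)=\frac1\alpha,\qquad
(\log Z)'(\rho')=\frac{\log(nQ)}{k-\ell}.
\end{equation}
The range $\alpha_1<\alpha<\alpha_2$ corresponds to $-2<\rho<\infty$, and
$\alpha_*$ corresponds to $\rho=-1$. Since $2q^\ell\le Q\le2$, we have
$\log(nQ)/(k-\ell)=1/\alpha+O(\ell/k)$ for $1\le\ell\le k/2$. So in this range
we can fix $r_0\in(0,1/2)$ such that all the $\rho'$ with $\ell\le r_0k$ exist
and lie in one compact subset of $(-2,\infty)$.

Our method has three steps. We first discard a small fraction of the windows,
so that the rest fall into independent blocks. The Efron--Stein inequality
shows that this hardly affects the variance. Next, independence gives an exact
product formula for each covariance, and only one bounded factor in it needs a
Poisson approximation. Finally, we evaluate the resulting sums by Stirling's
formula.

Each device is classical. Blocks separated by gaps go back to Bernstein. The
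covariance formula comes from Lindeberg's idea of replacing summands one at a
time, and the Poisson approximation is Le Cam's. Exponential tilting followed
by a local limit estimate is the usual probabilistic form of the saddle point
method. Concentration inequalities were applied to random tries by
Devroye~\cite{Devroye}. The decomposition of overlapping words as
$(\sigma w,w\theta)$, and the kernel that we call $\Psi$, are from~\cite{GW}.

\subsection{The main regime}

\begin{theorem}\label{thm:main}
Suppose that $\alpha_1<\alpha<\alpha_2$ and $\alpha\ne\alpha_*$. Then
\[
\Var(\Xnk)=\frac{n^{h(\rho)}\big(C_1(n)+2C_2(n)\big)}{\sqrt{\log n}}
\Big(1+O\Big(\frac1{\log n}\Big)\Big),
\]
where, with $\rho_y:=\rho+\ii yK$ and $\rho'_y:=\rho'+\ii yK$,
\begin{align*}
C_1(n)&=\sum_{y\in\mathbb Z}
\frac{n^{\ii\Im h(\rho_y)}f_1(\rho_y)\,\Gamma(\rho_y+2)/\rho_y}
{\sqrt{2\pi h''(\rho)}},\\
C_2(n)&=\sum_{1\le\ell\le r_0k}\ \sum_{i,j=0}^{\ell}\binom\ell i\binom\ell j
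\frac{n^{H(\rho')}}{n^{h(\rho)}}\sum_{y\in\mathbb Z}
\frac{n^{\ii\Im H(\rho'_y)}f_2(\rho'_y)\,\Gamma(\rho'_y+2)}
{\sqrt{2\pi H''(\rho')}}.
\end{align*}
Here $C_1(n)\asymp1$, and the term of $C_2(n)$ for each $(\ell,i,j)$ is
positive. There is a fixed $\beta>0$ such that, uniformly in $\ell_0\ge0$, the
terms with $\ell>\ell_0$ sum to $O(n^{-\beta\ell_0/k})$.
\end{theorem}

The singularity of $f_1(s)/s$ at $s=0$ is removable.

\subsection{The polar regime}

\begin{theorem}\label{thm:polar}
Suppose that $\alpha_2<\alpha<\alpha_3$. Then, for some $\epsilon>0$,
\[
\Var(\Xnk)=n^{h(-2)}\big(C_1+2C_2\big)\big(1+O(n^{-\epsilon})\big),
\]
where
\[
C_1=\frac{f_1(-2)}{-2}=\frac12,\qquad
C_2=\sum_{\ell=1}^{k-1}\sum_{i,j=0}^{\ell}\binom\ell i\binom\ell j
f_2(-2)\frac{n^{H(-2)}}{n^{h(-2)}}=\frac12\sum_{\ell=1}^{k-1}\kappa^\ell .
\]
In particular, $\Var(\Xnk)\sim\frac{1+\kappa}{2(1-\kappa)}\,n^2\kappa^k$.
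\end{theorem}

\subsection{Changes to the original statements}\label{sec:changes}

Theorems~\ref{thm:small}--\ref{thm:polar} are Theorems~1--3 of~\cite{GW}, with
the following repairs to the formulas.
\begin{itemize}
\item The explicit solutions of \eqref{eq:saddles} printed in~\cite{GW} lack a
logarithm in the numerator. Also, $H'$ appears under the square root in place
of $H''$.
\item The factor $\Gamma(s+1)$ in $C_1$ should be $\Gamma(s+2)/s$; see
\eqref{eq:mellin1}. Likewise, the polar constant is printed as $f_1(-2)$,
which is $-1$. The factor $f_2(-2)$ belongs inside the sum.
\item In the main regime, the printed sum $C_2$ runs over all $\ell<k$. It must
be cut off, because $H$ has no real saddle point when, for example, $\ell=k-1$
and $i=j=0$.
\end{itemize}
The conditions $\alpha\ne\alpha_*$ and $\alpha<\alpha_3$ do not appear
in~\cite{GW}. The next theorem shows that they are necessary.

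\begin{theorem}\label{thm:exceptions}
\textup{(a)} Let $g(x):=xe^{-x}$. If $k=\alpha_*\log n+O(1)$, then
\[
\Var(\Xnk)\sim\frac{\pi-2}{2\pi pq}\,\Omega(n)^2\,n,\qquad\text{where}\quad
\Omega(n):=\sum_{j\in\mathbb Z}g(np^jq^{k-j})\asymp1 .
\]
\textup{(b)} If $\alpha\ge\alpha_3$, then $\Var(\Xnk)\ge c\,np^k/k$ for some
$c>0$.
\end{theorem}

In case (a), the conclusions of Theorem~\ref{thm:main} would give
$O(n/\sqrt{\log n})$, because $h(\rho)\le h(-1)=1$. In case (b), the lower
bound is of larger order than $n^{h(-2)}$ whenever $\alpha>\alpha_3$, and also
when $k=\alpha_3\log n+\sqrt{\log n}+O(1)$.

\section{An Expression for the Variance}

For $0\le z\le\min(x,y)$, let $\Po(x,y,z)$ be the law of $(N_1+N_3,N_2+N_3)$,
where $N_1,N_2,N_3$ are independent Poisson variables with means $x-z$, $y-z$
and $z$. Its mass at $(1,1)$ is
\[
\varphi(x,y,z):=e^{z-x-y}\big(z+(x-z)(y-z)\big).
\]
We define
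\[
\Phi(x,y,z):=\int_0^1\varphi(x,y,\tau z)\,d\tau,\qquad
\Psi(x,y,z):=z\,\Phi(x,y,z).
\]
Since $z\le(x+y)/2$, the first partial derivatives of $\varphi$ and $\Phi$ are
$O(e^{-(x+y)/4})$. In particular, both functions are Lipschitz. Using
$(1-\tau)^2xy\le(x-\tau z)(y-\tau z)\le xy$, and the Poisson marginals of
$\Po(x,y,z)$, we also get
\begin{equation}\label{eq:Phi}
\tfrac13(z+xy)e^{-x-y}\le\Phi\le(z+xy)e^{-(x+y)/2},\qquad
\Phi\le\min(xe^{-x},ye^{-y}).
\end{equation}
Finally, $\varphi=e^{-x-y}\sum_{m\ge0}(x-m)(y-m)z^m/m!$, and integrating in $z$
gives
\begin{equation}\label{eq:series}
\Psi(x,y,z)=e^{-x-y}\sum_{m\ge1}\frac{z^m}{m!}(x-m+1)(y-m+1).
\end{equation}

For $u,v\in\A^k$ and $d\in\mathbb Z$, let
\[
z_d=z_d(u,v):=n\,\pro(W_i=u,\ W_{i+d}=v),\qquad
R_d:=\sum_{u,v\in\A^k}\Psi\big(\lambda_u,\lambda_v,z_d(u,v)\big),
\]
where $i$ is any position with $i,i+d\ge1$. Note that $\sum_vz_d=\lambda_u$,
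that $\sum_uz_d=\lambda_v$, and that $R_{-d}=R_d$. For $|d|\ge k$ we have
$z_d=\lambda_u\lambda_v/n$. The following proposition serves for every
$\alpha>\alpha_1$ at which we compute the variance.

\begin{proposition}\label{prop:var}
Let $\mu:=\min(k^3,np^k)$, and let $s=s(n)\ge-2$ be bounded. Suppose that
$\alpha>0$ and that $\mu\le n^{h(s)-c}$ for a fixed $c\in(0,1]$. Then
\[
\Var(\Xnk)=R_0+2\sum_{\ell=1}^{k-1}R_\ell-(2k-1)R_k+O\big(n^{h(s)-c/7}\big).
\]
\end{proposition}

\section{Reduction to Independent Blocks}

In this section we prove Theorem~\ref{thm:small} and
Proposition~\ref{prop:var}.

\subsection{Frequent Words and Overlapping Words}

\begin{lemma}\label{lem:heavy}
If $\lambda_u\ge\lambda$ for all $u$ in a set $\mathcal U\subseteq\A^k$, then
$\Var\big(\sum_{u\in\mathcal U}I_u\big)\le2\cdot4^ke^{-\lambda/(3k)}$.
\end{lemma}

\begin{proof}
The variance is at most
$\E\big(\sum_{\mathcal U}(1-I_u)\big)^2\le4^k\max_{\mathcal U}\pro(I_u=0)$.
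Split the independent windows $W_1,W_{k+1},W_{2k+1},\ldots$ that start in
$[1,n]$ into two groups, each of size at least $n/(3k)$. If $I_u=0$, then one
of the groups misses $u$. This has probability at most $2e^{-\lambda_u/(3k)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
When $\alpha<\alpha_1$, every word has $\lambda_u\ge nq^k\ge n^{2B}$ for some
$B>0$. Apply Lemma~\ref{lem:heavy} with $\mathcal U=\A^k$.
\end{proof}

From now on $k\asymp\log n$. Call $u\in\A^k$ \emph{light} if
$\lambda_u\le k^3$, and \emph{heavy} otherwise. Let $\Lt$ be the set of light
words, and put $\Lambda:=\sum_{u\in\Lt}\lambda_u^2$. Every light word has
$\lambda_u\le\mu$. The next lemma is all that we need to know about overlaps.

\begin{lemma}\label{lem:overlap}
\textup{(i)} For $d\ne0$, we have $\sum_{u\in\Lt}z_d(u,u)\le\mu$.

\textup{(ii)} For $d\ne e$, we have
$\sum_{u,v\in\Lt}z_d(u,v)z_e(u,v)\le\mu^2$.
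\end{lemma}

\begin{proof}
(i) We may take $d>0$. If $d\ge k$, the sum is $\Lambda/n\le\mu$. If $d<k$, a
nonzero term equals $\lambda_u\pro(\theta)$, where $\theta$ consists of the last
$d$ letters of $u$. Such a word $u$ has period $d$, so $\theta$ determines it.
Now use $\sum_{\theta\in\A^d}\pro(\theta)=1$.

(ii) If $|e|\ge k$, then $z_e\le\mu^2/n$, while $\sum_{u,v}z_d=n$. By symmetry,
two cases remain. In each, let $\theta$ be the last $d$ letters of $v$.

If $0\le d<e<k$, let $\sigma$ be the first $e$ letters of $u$. A nonzero term
equals $\lambda_u\pro(\theta)\cdot\lambda_v\pro(\sigma)$, and it has
$u_{i+e}=v_i=u_{i+d}$ for $1\le i\le k-e$. So $\sigma$ determines $u$.

If $-k<e<0<d<k$, let $\sigma$ be the last $|e|$ letters of $u$. A nonzero term
again equals $\lambda_u\pro(\theta)\cdot\lambda_v\pro(\sigma)$. Here $v$ is a
suffix of $u\theta$ and $u$ is a suffix of $v\sigma$. So $u$ is a suffix of
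$u\theta\sigma$, and $\theta\sigma$ determines $u$.

In both cases $v$ is determined by $u$ and $\theta$. Hence the sum is at most
$\mu^2\sum_{\sigma,\theta}\pro(\sigma)\pro(\theta)=\mu^2$.
\end{proof}

\subsection{Discarding the Gaps}

Let $L:=\lfloor n^{c/3}\rfloor$ and $m:=\lfloor n/(L+k)\rfloor$, so that
$k<L\le m$. In $\{1,\ldots,n\}$, mark off $m$ \emph{blocks} of $L$ consecutive
positions, each followed by a gap of $k$ positions. Windows that start in
different blocks share no letters, so the blocks are independent and
identically distributed. Only $O(nk/L)$ positions lie outside the blocks.

Let $I'_u$ indicate that $u$ occurs in at least two different blocks, and put
$Y:=\sum_{u\in\Lt}I'_u$.

We use the Efron--Stein inequality in the following form
\cite[Theorem~3.1]{BLM}. If $D$ is a square-integrable function of finitely
many independent variables, and $D_j$ is any function of these variables other
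than the $j$th, then $\Var(D)\le\sum_j\E(D-D_j)^2$.

\begin{lemma}\label{lem:gaps}
We have $\Var(\Xnk-Y)=O\big(k^3(\Lambda/L+L\mu)\big)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:heavy}, the sum of $I_u$ over the heavy words has variance at
most $2\cdot4^ke^{-k^2/3}=O(\mu)$. It remains to treat
$D:=\sum_{u\in\Lt}(I_u-I'_u)$.

Call a pair of positions $i<i'\le n$ \emph{bad} if $W_i=W_{i'}\in\Lt$ and the
two positions do not lie in two different blocks. Let $F$ be the number of bad
pairs. There are at most $nL$ pairs with $i'-i<L$, and each is bad with
probability at most $\mu/n$, by Lemma~\ref{lem:overlap}(i). Any other bad pair
has a position outside the blocks. There are $O(n^2k/L)$ such pairs, and each
is bad with probability $\Lambda/n^2$. Hence $\E F=O(L\mu+k\Lambda/L)$.

Let $D_j$ be the value of $D$ when we ignore the windows that contain $S_j$.
There are at most $k$ such windows, and each summand of $D$ or $D_j$ is $0$ or
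$1$. So $|D-D_j|\le k$.

A word with no bad pair contributes $0$ to $D$ and to every $D_j$. For any
other word, $I_u$ changes for at most $2k$ values of $j$: fix two occurrences
of $u$, and note that $S_j$ must lie in one of them. The same argument applies
to $I'_u$. So $\sum_j|D-D_j|\le4kF$, and the Efron--Stein inequality gives
$\Var(D)\le4k^2\,\E F$.
\end{proof}

\subsection{Covariances of Independent Blocks}

\begin{lemma}\label{lem:cov}
Let $(A^{(t)},B^{(t)})$, $1\le t\le m$, be independent copies of a pair of
indicators $(A,B)$. Put $x=m\E A$, $y=m\E B$ and $z=m\E[AB]$. Then
\[
\Cov\Big(\mathbf 1\Big\{\sum_tA^{(t)}\ge2\Big\},\
\mathbf 1\Big\{\sum_tB^{(t)}\ge2\Big\}\Big)=m\Cov(A,B)\,\Pi,
\]
where $0\le\Pi\le1$ and $\Pi=\Phi(x,y,z)+O\big((x+y)(1+x+y)/m\big)$.
\end{lemma}

\begin{proof}
Start with $m$ pairs that have the correct marginals but independent
coordinates, and give them their true law one at a time. The covariance is the
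total change in the probability that both sums are at least $2$. The true law
minus the product law has mass $\Cov(A,B)$ at $(0,0)$ and $(1,1)$, and mass
$-\Cov(A,B)$ at $(0,1)$ and $(1,0)$. So step $t+1$ changes the probability by
$\Cov(A,B)\pi_t$, where $\pi_t$ is the probability that the other $m-1$ pairs
sum to $(1,1)$. Take $\Pi:=m^{-1}\sum_{t=0}^{m-1}\pi_t$.

Let $\eta:=(x+y)/m$. Comparing masses on $\{0,1\}^2$ shows that the true law is
within $O(\eta^2)$ of $\Po(x/m,y/m,z/m)$ in total variation. Likewise, the
product law is within $O(\eta^2)$ of $\Po(x/m,y/m,0)$. The parameters of $\Po$
add under convolution, and $t$ of the other pairs have the true law. Since
$\varphi$ is Lipschitz,
\[
\pi_t=\varphi(x,y,\tau z)+O(m\eta^2+\eta)\qquad
\text{for } t/m\le\tau\le(t+1)/m .
\]
Now integrate over $\tau$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:var}]
In this proof, $u$ and $v$ range over $\Lt$. Let $M_u$ be the number of
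occurrences of $u$ in the first block, and let $A_u:=\min(M_u,1)$.
Lemma~\ref{lem:cov} gives
\[
\Var(Y)=\sum_{u,v}m\Cov(A_u,A_v)\,\Pi_{u,v}.
\]

We first replace $A_u$ by $M_u$. Put $\delta_u:=m\E[M_u-A_u]$ and
$\delta_{u,v}:=m\E[M_uM_v-A_uA_v]$. We have $M_u-A_u\le\binom{M_u}2$ and
$\sum_uM_u\le L$, and also
\[
0\le M_uM_v-A_uA_v\le(M_u-A_u)M_v+M_u(M_v-A_v).
\]
So Lemma~\ref{lem:overlap}(i) gives
\begin{equation}\label{eq:delta}
\sum_u\delta_u\le L\mu,\qquad\sum_{u,v}\delta_{u,v}\le2L^2\mu .
\end{equation}
In the same way, $m\sum_{u,v}|\E M_u\E M_v-\E A_u\E A_v|\le2L^2\mu$. The
replacement therefore costs $O(L^2\mu)$.

The moments of the $M_u$ are explicit. Let $\omega_d:=m(L-|d|)/n\le1$, and note
that $\omega_d=1-O(k/L)$ for $|d|\le k$. Then
\begin{equation}\label{eq:moments}
m\E M_u=\omega_0\lambda_u,\qquad
m\E[M_uM_v]=\sum_{|e|<L}\omega_ez_e,\qquad
m\Cov(M_u,M_v)=\sum_{|d|<k}\omega_d(z_d-z_k).
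\end{equation}
Writing $R'_d:=\sum_{u,v}z_d\,\Pi_{u,v}$, we obtain
\begin{equation}\label{eq:varY}
\Var(Y)=\sum_{|d|<k}\omega_d(R'_d-R'_k)+O(L^2\mu).
\end{equation}

Next we compare $R'_d$ with $R_d$, for $|d|\le k$. By \eqref{eq:moments},
\begin{align*}
|m\E A_u-\lambda_u|&\le O(k/L)\lambda_u+\delta_u,\\
|m\E[A_uA_v]-z_d|&\le O(k/L)\lambda_u+\delta_{u,v}+\sum_{|e|<L,\ e\ne d}z_e .
\end{align*}
Recall that $\Phi$ is Lipschitz, that $m\E A_u\le\lambda_u\le k^3$, and that
$m\ge L$. So Lemma~\ref{lem:cov} yields
\[
\Pi_{u,v}-\Phi(\lambda_u,\lambda_v,z_d)
=O\Big(\frac{k^3}{L}(\lambda_u+\lambda_v)+\delta_u+\delta_v+\delta_{u,v}
+\sum_{|e|<L,\ e\ne d}z_e\Big).
\]
Multiply by $z_d$ and sum over $u$ and $v$. The marginals of $z_d$ are
$\lambda_u,\lambda_v\le\mu$. By \eqref{eq:delta} and
Lemma~\ref{lem:overlap}(ii), the total is $O(k^3\Lambda/L+L^2\mu^2)$. By
\eqref{eq:Phi}, the pairs containing a heavy word contribute at most
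$nk^3e^{-k^3}=O(\mu)$ to $R_d$, and the light pairs contribute at most
$\Lambda$. Hence
\[
R'_d=R_d+O\big(k^3(\Lambda/L+L^2\mu)\big),\qquad 0\le R_d=O(\Lambda+\mu).
\]
Substituting in \eqref{eq:varY} gives
\[
\Var(Y)=\sum_{|d|<k}(R_d-R_k)+O\big(k^4(\Lambda/L+L^2\mu)\big).
\]

Finally, $\Lambda\le k^{3(2+s)}n^{h(s)}$ and $L^2\mu\le n^{h(s)-c/3}$. So the
last error term and $\Var(\Xnk-Y)$ are both at most $k^{O(1)}n^{h(s)-c/3}$,
while $\Var(Y)\le k^{O(1)}n^{h(s)}$. By the Cauchy--Schwarz inequality,
$|\Var(\Xnk)-\Var(Y)|\le k^{O(1)}n^{h(s)-c/6}$.
\end{proof}

\section{Derivation of the Asymptotics}

\subsection{Splitting by Overlap}

We have $R_0=\sum_{u\in\A^k}G_0(\lambda_u)$, where
\[
G_0(t):=\Psi(t,t,t)=(1+t)e^{-t}-(1+t)^2e^{-2t}.
\]
For $1\le\ell\le k$, the quantity $z_\ell(u,v)$ vanishes unless $u=\sigma w$ and
$v=w\theta$ with $\sigma,\theta\in\A^\ell$. In that case it equals
$\lambda_w\pro(\sigma)\pro(\theta)$. If $\sigma$ and $\theta$ contain $i$ and
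$j$ letters $a$, then $Q=\pro(\sigma)+\pro(\theta)$ and
$T=\pro(\sigma)\pro(\theta)$. Thus
\begin{equation}\label{eq:split}
R_\ell=\sum_{\sigma,\theta\in\A^\ell}\ \sum_{w\in\A^{k-\ell}}
G_{\sigma,\theta}\big(nQ\,\pro(w)\big),\qquad
G_{\sigma,\theta}(t):=
\Psi\Big(\frac{\pro(\sigma)}Qt,\frac{\pro(\theta)}Qt,\frac TQt\Big).
\end{equation}
Collecting powers of $t$ in \eqref{eq:series} gives
\[
G_{\sigma,\theta}(t)=e^{-t}\sum_{m\ge2}\Big(\frac TQ\Big)^{m-1}\frac{t^m}{m!}
\Big(\frac TQ(m-1)^2+m(2-m)+\frac T{Q^2}\,mt\Big).
\]
Write $G^*(s):=\int_0^\infty G(t)t^{s-1}dt$. Since $T/Q\le1/2$, we may
integrate term by term. For $\Re s>-2$ we get
\begin{equation}\label{eq:mellin1}
G_0^*(s)=f_1(s)\,\Gamma(s+2)/s,\qquad
G_{\sigma,\theta}^*(s)=f_2(s)\,\Gamma(s+2).
\end{equation}
(The first formula is immediate for $\Re s>0$, and it extends by analyticity.)

\subsection{Analysis of the Inner Sum}

One lemma covers $R_0$ and all the inner sums in \eqref{eq:split}.

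\begin{lemma}\label{lem:sum}
Let $G(t)=\Psi(\xi t,\eta t,\zeta t)$, where $1\le\xi+\eta\le2$ and
$0<\zeta\le\min(\xi,\eta)$, and put $c_G:=\zeta(\zeta+\xi\eta)$. Let $s$ lie in
a fixed compact subset of $(-2,\infty)$. The following hold uniformly in $G$,
$s$, $\nu>0$ and $N\ge0$.

\textup{(i)} We have
$\sum_{w\in\A^N}G(\nu\pro(w))=O\big(c_G\,\nu^{-s}Z(s)^N\big)$.

\textup{(ii)} If $N\ge1$ and $N(\log Z)'(s)=\log\nu$, then this sum equals
$\mathcal S\,(1+O(1/N))$, where, with $s_y:=s+\ii yK$,
\[
\mathcal S:=\sum_{y\in\mathbb Z}
\frac{\nu^{-s_y}Z(s_y)^N\,G^*(s_y)}{\sqrt{2\pi N(\log Z)''(s)}}
\asymp\frac{c_G\,\nu^{-s}Z(s)^N}{\sqrt N}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Phi},
\begin{equation}\label{eq:shape}
\tfrac13\min(t^2,t^3)e^{-2t}\le G(t)/c_G\le\max(t^2,t^3)e^{-t/2}.
\end{equation}
So $G(t)=O(c_Gt^{-s})$, which proves (i).

For (ii), let $J$ be binomial with parameters $N$ and $p_s$. Put
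$\Delta:=\log(p/q)$ and $t_j:=\nu p^jq^{N-j}$ for $j\in\mathbb Z$. Then
$\binom Nj=\nu^{-s}Z(s)^N\,t_j^s\,\pro(J=j)$, and the condition on $s$ says
that $\log t_j=(j-Np_s)\Delta$. For all integers $j$,
\[
\pro(J=j)=\frac1{\sqrt{2\pi Np_sq_s}}
\Big(1+O\Big(\frac{1+(j-Np_s)^2}N\Big)\Big).
\]
This is Stirling's formula when $|j-Np_s|\le\sqrt N$. Otherwise it follows from
$\max_j\pro(J=j)=O(N^{-1/2})$. The $t_j$ form a geometric progression, so
\eqref{eq:shape} gives $\sum_jt_j^sG(t_j)\asymp c_G$ and
$\sum_jt_j^sG(t_j)\log^2t_j=O(c_G)$. Therefore
\[
\sum_{j=0}^N\binom NjG(t_j)=\frac{\nu^{-s}Z(s)^N}{\sqrt{2\pi Np_sq_s}}
\sum_{j\in\mathbb Z}t_j^sG(t_j)\ \big(1+O(1/N)\big).
\]
Poisson summation, applied to the Schwartz function $x\mapsto e^{sx}G(e^x)$,
gives
\[
\sum_{j\in\mathbb Z}t_j^sG(t_j)=\frac1\Delta\sum_{y\in\mathbb Z}
(\nu q^N)^{-\ii yK}G^*(s_y).
\]
Since $Z(s_y)=q^{-\ii yK}Z(s)$ and $(\log Z)''(s)=p_sq_s\Delta^2$, the main term
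above is exactly $\mathcal S$.
\end{proof}

\section{Summing over the Overlaps}

\subsection{The Main Regime}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:saddles}, $h(\rho)=-\alpha(p_\rho\log p_\rho+q_\rho\log q_\rho)$,
which is bounded below by a positive constant. Since $\mu\le k^3$,
Proposition~\ref{prop:var} applies with $s=\rho$.

Let $C_{2,\ell}$ be the part of $C_2(n)$ with a given $\ell\le r_0k$. Apply
Lemma~\ref{lem:sum}(ii) to $G_0$ with $(\nu,N,s)=(n,k,\rho)$, and to
$G_{\sigma,\theta}$ with $(\nu,N,s)=(nQ,k-\ell,\rho')$. In these two cases
$N(\log Z)''(s)$ equals $h''(\rho)\log n$ and $H''(\rho')\log n$. By
\eqref{eq:split} and \eqref{eq:mellin1},
\begin{equation}\label{eq:terms}
R_0=\frac{n^{h(\rho)}C_1(n)}{\sqrt{\log n}}\big(1+O(1/k)\big),\qquad
R_\ell=\frac{n^{h(\rho)}C_{2,\ell}}{\sqrt{\log n}}\big(1+O(1/k)\big),
\end{equation}
uniformly for $1\le\ell\le r_0k$. The lemma also shows that $C_1(n)\asymp1$ and
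that every $(\ell,i,j)$ term is positive.

It remains to bound the tail. For $G=G_{\sigma,\theta}$ we have
$c_G=T^2(1+Q)/Q^3\le3T^2/Q^3$. Since $Q\ge\sqrt T$ and $\rho>-3$, it follows
that $c_GQ^{-\rho}\le3T^{(1-\rho)/2}$. Summing over $\sigma$ and $\theta$ gives
\begin{equation}\label{eq:tail}
\sum_{\sigma,\theta\in\A^\ell}c_G\,n^{H(\rho)}\le3\gamma^\ell n^{h(\rho)},\qquad
\gamma:=\frac{\big(p^{(1-\rho)/2}+q^{(1-\rho)/2}\big)^2}{Z(\rho)}
=\big(\sqrt{pp_\rho}+\sqrt{qq_\rho}\big)^2 .
\end{equation}
By the Cauchy--Schwarz inequality, $\gamma<1$ unless $p_\rho=p$, that is,
unless $\rho=-1$. As $\alpha\ne\alpha_*$, we have $\gamma\le\gamma_0$ for a
fixed $\gamma_0<1$.

Now \eqref{eq:tail} and Lemma~\ref{lem:sum}(i), with $s=\rho$, give
$R_\ell=O(\gamma_0^\ell n^{h(\rho)})$ for all $1\le\ell\le k$. So the terms of
Proposition~\ref{prop:var} with $\ell>r_0k$, including $(2k-1)R_k$, total
$O(n^{h(\rho)-\epsilon})$ for some $\epsilon>0$. Adding the positive terms
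\eqref{eq:terms} proves the asymptotic formula.

Finally, $H(\rho')\le H(\rho)$. So \eqref{eq:tail} and the order of
$\mathcal S$ in Lemma~\ref{lem:sum}(ii) give $C_{2,\ell}=O(\gamma_0^\ell)$. This
is the stated decay, because $n^{-\beta\ell_0/k}=e^{-\beta\ell_0/\alpha}$.
\end{proof}

\subsection{The Polar Regime}

\begin{proof}[Proof of Theorem~\ref{thm:polar}]
Here $n^{h(-2)}=n^2\kappa^k$ and
$\mu\le np^k=n^{h(-2)-(1-\alpha/\alpha_3)}$. So Proposition~\ref{prop:var}
applies with $s=-2$. Since $h'(-2)=\alpha/\alpha_2-1>0$, we can fix
$\delta\in(0,1)$ and $\epsilon>0$ such that $h(-2-\delta)\le h(-2)-2\epsilon$.
From the formula for $\varphi$,
\[
|\Phi(x,y,z)-z/2|\le z\min(1,x+y)+xye^{-(x+y)/2}=O\big((x+y)^{1+\delta}\big).
\]
Hence, for $0\le\ell\le k$,
\[
R_\ell=\frac12\sum_{u,v}z_\ell(u,v)^2+O\Big(\sum_u\lambda_u^{2+\delta}\Big)
=\frac12\kappa^\ell n^{h(-2)}+O\big(n^{h(-2)-2\epsilon}\big).
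\]
Proposition~\ref{prop:var} now gives the theorem, after decreasing $\epsilon$
if necessary. The two expressions for $C_2$ agree because
$f_2(-2)=T^2/(2Q^2)$, $n^{H(-2)-h(-2)}=Q^2\kappa^{-\ell}$ and
$\sum_{\sigma,\theta}T^2=\kappa^{2\ell}$.
\end{proof}

\section{The Exceptional Values}

This section proves Theorem~\ref{thm:exceptions}. It is not needed for
Theorems~\ref{thm:small}--\ref{thm:polar}.

\begin{proof}[Proof of \textup{(a)}]
Proposition~\ref{prop:var} applies with $s=-1$, where $h(-1)=1$. Let $J_\ell$
be the number of letters $a$ in $W_{1+\ell}$, and let $t_j:=np^jq^{k-j}$. Then
$\log t_j=(j-kp)\log(p/q)+O(1)$. So $\Omega(n)\asymp1$, and the tails of its
series, away from $j=kp$, are uniformly small.

The bound on the derivatives of $\Phi$ gives
$\Psi(x,y,z)=zg(x)g(y)+O(z^2e^{-x/4})$. We also have
$z_\ell\le p^\ell\lambda_u$ and
$\sum_u\lambda_u^2e^{-\lambda_u/4}=n\sum_j\pro(J_0=j)t_je^{-t_j/4}=O(n/\sqrt k)$.
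Hence
\[
R_\ell=n\sum_{i,j}\pro(J_0=i,\ J_\ell=j)\,g(t_i)g(t_j)+O\big(p^\ell n/\sqrt k\big),
\qquad0\le\ell\le k.
\]
In particular, $R_0=O(n/\sqrt k)$ and $R_k\sim n\Omega(n)^2/(2\pi pqk)$.

For $0<\ell<k$, write $(J_0,J_\ell)=(B+B',B+B'')$, where $B,B',B''$ are
independent binomials with $k-\ell$, $\ell$ and $\ell$ trials. Then
$\pro(J_0=i,J_\ell=j)=O(1/\sqrt{k\ell})$ for all $i$ and $j$. Suppose that
$\ell/k\to r\in(0,1)$, and that $i-kp$ and $j-kp$ are bounded. Conditioning on
$B$ and applying the de Moivre--Laplace theorem gives
\[
k\,\pro(J_0=i,\ J_\ell=j)\to\frac1{pq}\int_{-\infty}^{\infty}
\frac{e^{-x^2/(2(1-r))}}{\sqrt{2\pi(1-r)}}\cdot\frac{e^{-x^2/r}}{2\pi r}\,dx
=\frac1{2\pi pq\sqrt{r(2-r)}}.
\]
Since $\int_0^1dr/\sqrt{r(2-r)}=\pi/2$, dominated convergence yields
$2\sum_{\ell=1}^{k-1}R_\ell\sim\pi\,n\Omega(n)^2/(2\pi pq)$. Subtracting
$(2k-1)R_k$ gives the result.
\end{proof}

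Thus, at $\alpha_*$, overlaps of every length contribute. So does the term
$(2k-1)R_k$, whose counterpart $V_2(n)$ is discarded in~\cite{GW}.

\begin{proof}[Proof of \textup{(b)}]
Two disjoint windows are equal with probability $\kappa^k$. Two overlapping
windows are equal with probability at most $p^k$, since each letter of the
later one is then determined by the letters before it. So
$\E\Xnk\le n^2\kappa^k+nkp^k$. For $\alpha\ge\alpha_3$, this is at most
$n^{1+o(1)}p^k$, which tends to $0$ because $\alpha_3>-1/\log p$. Hence
$\pro(\Xnk=0)\to1$.

On the other hand, $\Xnk\ge1$ if any of $\lfloor n/(k+1)\rfloor$ disjoint
stretches of $S_1\ldots S_n$ equals $a^{k+1}$. This event has probability of
order $np^k/k$. The result follows from
$\Var(\Xnk)\ge\pro(\Xnk=0)\,\pro(\Xnk\ge1)$.
\end{proof}

\end{document}
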